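\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\tr}{tr}

\title{Ranks of signature tensors count the segments of a path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all real paths of bounded variation whose signature tensors have polynomially bounded rank. The sum of the ranks of the first $k$ signature tensors has order $k^m$ if and only if the reduced path is piecewise linear with exactly $m$ segments. For every other path it grows faster than any power of $k$. The same holds for border rank. Previously, such a characterization was known only for rank one. We also show that for time-augmented paths and for piecewise smooth paths the growth is either polynomial or exponential.
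\end{abstract}

\maketitle

\section{Introduction}

Let $V=\R^d$. In this paper a \emph{path} is a continuous map of bounded variation from a compact interval to $V$. Chen \cite{Chen} attached to a path $X$ the tensors
\[
\sigma^{(k)}(X)=\int_{t_1<\dots<t_k}dX(t_1)\ot\cdots\ot dX(t_k)\in V^{\ot k},\qquad \sigma^{(0)}(X)=1,
\]
which together form its \emph{signature} $\sigma(X)$. Hambly and Lyons \cite{HL} proved that two paths have the same signature exactly when they are tree-like equivalent. Informally, this means that they differ by translation, reparametrization and retraced excursions. They also asked how the properties of a path show up in its signature. Analysts have studied this question through the norms of the tensors $\sigma^{(k)}(X)$, whose asymptotics are tied to the length of the path; see \cite{HL,Med}. The algebraic approach begun in \cite{AFS} suggests looking at their \emph{rank}, the least number of elementary tensors $v_1\ot\cdots\ot v_k$ needed to write them as a sum. The first result of this kind is the following.

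\begin{theorem}[{\cite[Corollary 7.3]{AGRSS}, \cite[Theorem 1.1]{GS}}]\label{thm:rankone}
A path $X$ is tree-like equivalent to a nonconstant segment if and only if $\rk\sigma^{(k)}(X)=1$ for all $k\ge1$.
\end{theorem}

Galuppi and Santarsiero \cite{GS} proposed to extend this to a correspondence between rank conditions and classes of paths. They showed that two independent segments give rank $\lceil (k+1)/2\rceil$, and they found upper bounds for any number of segments. More recently, Lotter and Prei\ss{} \cite{LP} determined the linear relations satisfied by the signatures of paths with $m$ segments. These results start from a piecewise linear path. In the opposite direction, to our knowledge, no conclusion about a general path had been drawn from any rank bound other than $1$, not even from the assumption that the ranks are bounded.

We establish the correspondence for the whole range of polynomial growth. Let $m(X)\in\N\cup\{\infty\}$ be the least number of segments of a piecewise linear path that is tree-like equivalent to $X$, with $m(X)=\infty$ if there is no such path. Set
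\[
R_k(X)=\sum_{j=0}^k\rk\sigma^{(j)}(X).
\]
Our main result, Theorem \ref{thm:main}, states that \emph{every} path satisfies
\begin{equation}\label{eq:main}
\lim_{k\to\infty}\frac{\log R_k(X)}{\log k}=m(X).
\end{equation}
In particular, the ranks are polynomially bounded if and only if $X$ is tree-like equivalent to a piecewise linear path, and $\rk\sigma^{(k)}(X)=o(k)$ already forces a single segment.

After some preliminaries in Section \ref{sec:prelim}, we treat the case $m(X)<\infty$ in Section \ref{sec:pl}. The main difficulty is the case $m(X)=\infty$, which occupies Section \ref{sec:bv}. Such a path may have no smooth or monotone piece, and its signature may agree with that of a simple polygon up to a very high level. The idea is that the signature of a sufficiently bent subpath, even when known only up to dilation, locally determines both endpoints of the subpath. Two adjacent blocks of tensor factors can therefore locate their common endpoint independently of each other. This produces large, almost diagonal matrices whose rank is controlled by flattenings of the signature.

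For general paths no explicit rate can replace ``faster than any power'', as Example \ref{ex:slow} shows. For two common classes of paths we obtain exponential growth. In Section \ref{sec:time} we assume that one coordinate of $X$ is strictly increasing. Theorem \ref{thm:time} gives an absolute constant $c>1$ such that
\[
\rk\sigma^{(k)}(X)\ge\tfrac12\,c^{\min\{k,\,m(X)\}}\quad\text{for all }k\ge1.
\]
In Section \ref{sec:smooth} we consider piecewise smooth paths, which include the polynomial paths of \cite{AFS} and the splines of \cite{ALS}. By Theorem \ref{thm:smooth}, for such a path $R_k(X)$ grows exponentially unless $m(X)<\infty$.

All our lower bounds come from flattenings, so these results hold equally for real rank, complex rank and border rank. Two ingredients are borrowed from the analytic theory. Integrating against functions of the running signature is a key step in \cite{BGLY}. Using long blocks of letters to localize a point of the path is the principle behind the inversion methods of \cite{LX,CL}.

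\subsection*{Significance for applications}
One motivation given in \cite{GS} for studying rank is compression, since $R_k(X)$ is the number of elementary tensors needed to store the signature up to level $k$. By \eqref{eq:main}, exact storage of polynomial size in this format is possible only for piecewise linear paths. For a time series with time added as a coordinate, Theorem \ref{thm:time} shows that the cost is exponential in the level until the level reaches the number of segments. This holds for every such series, with no genericity assumption. Our bounds concern exact decompositions and do not rule out good low-rank approximations.

\section{Reduced paths and flattenings}\label{sec:prelim}

In this section we set up notation and collect the tools used later. Given $X:[0,L]\to V$, write $\sigma_{s,t}$ for the signature of $X|_{[s,t]}$. Chen's identity reads $\sigma_{s,t}\ot\sigma_{t,u}=\sigma_{s,u}$, and a segment with increment $v$ has signature $\exp(v)$. Hence $m(X)$ is the least $m$ such that $\sigma(X)=\exp(v_1)\ot\cdots\ot\exp(v_m)$ for some $v_1,\dots,v_m\in V$.

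\begin{definition}
A \emph{form} of degree $j$ is an element $P\in(V^*)^{\ot j}$, and a \emph{polynomial} is a finite sum of forms. We write $P(g)$ for the pairing of $P$ with a sequence of tensors $g=(g^{(j)}\mid j\in\N)$, and we abbreviate $P[s,t]=P(\sigma_{s,t})$.
\end{definition}

We denote the concatenation of forms by $P\ot P'$ and their shuffle product by $PP'$. Both operations add degrees. The shuffle identity says that $(PP')(g)=P(g)P'(g)$ for every signature $g$. For forms $P_0,\dots,P_n$ and $x_1,\dots,x_n\in V^*$, Fubini's theorem gives
\begin{equation}\label{eq:cut}
(P_0\ot x_1\ot P_1\ot\cdots\ot x_n\ot P_n)[0,L]=\int_{t_1<\dots<t_n}\prod_{i=0}^nP_i[t_i,t_{i+1}]\prod_{i=1}^nx_i(dX(t_i)),
\end{equation}
where $t_0=0$ and $t_{n+1}=L$.

A path is \emph{reduced} if $t\mapsto\sigma_{0,t}$ is injective. Injective paths are reduced, and so are subpaths of reduced paths. We use the uniqueness theorem of \cite{HL} in the following form.

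\begin{theorem}[{\cite[Lemma 4.6]{BGLY}}]\label{thm:unique}
Every path with $\sigma(X)\neq1$ has the same signature as a reduced path. This reduced path is unique up to translation and reparametrization.
\end{theorem}

\begin{lemma}\label{lem:dense}
If $X$ is reduced, then the functions $t\mapsto P[0,t]$, with $P$ a polynomial, are uniformly dense in $C[0,L]$. The same holds for the functions $t\mapsto P[t,L]$.
\end{lemma}
\begin{proof}
Each family is a unital algebra by the shuffle identity, and it separates points because $X$ is reduced. Apply the Stone--Weierstrass theorem.
\end{proof}

\begin{definition}
Let $T\in V^{\ot k}$ and $I\subseteq\{1,\dots,k\}$. The \emph{flattening} of $T$ along $I$ is $T$ viewed as a bilinear form on $(V^*)^{\ot I}\times(V^*)^{\ot I^c}$. We denote by $\frk T$ the largest rank of a flattening of $T$, and we set
\[
F_k(X)=\sum_{j=0}^k\frk\sigma^{(j)}(X).
\]
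\end{definition}

The rank and the border rank of $T$, over $\R$ or $\mathbb C$, all lie between $\frk T$ and the real rank $\rk T$; see \cite[Section 3.4]{Lan}. We will bound $\frk$ from below and $\rk$ from above.

\begin{remark}\label{rmk:split}
Call a family of forms $(P_{a,b})$ of degree $k$ \emph{split} if there is a set of positions $I$ such that each $P_{a,b}$ is the tensor product of a form on $I$ depending only on $a$ and a form on $I^c$ depending only on $b$. In that case the matrix $(P_{a,b}(T))_{a,b}$ has rank at most $\frk T$.
\end{remark}

We will need two standard facts on matrices that are close to diagonal. For the second one, compare \cite{Alon}. Write $\|M\|_1=\sum|M(a,b)|$ and $\|M\|_2^2=\sum M(a,b)^2$.

\begin{lemma}\label{lem:matrix}
Let $M$ be a real square matrix.
\begin{enumerate}
\item Let $D$ be a diagonal matrix of trace $1$ with entries in $[0,\delta]$. If $\|M-D\|_1\le1/2$, then $\rk M\ge1/(2\delta)$.
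\item We have $(\tr M)^2\le\rk M\cdot\|M\|_2^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $S$ be the set of indices $a$ with $\sum_b|M(a,b)-D(a,b)|<D(a,a)$. Then $\sum_{a\notin S}D(a,a)\le1/2$, so $|S|\ge1/(2\delta)$. The principal submatrix of $M$ on $S$ is strictly diagonally dominant, hence invertible. For (2), bound $|\tr M|$ by the sum of the singular values and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Piecewise linear paths}\label{sec:pl}

We begin by finding the order of growth when $m(X)$ is finite. The segments need not be linearly independent. The following forms will appear again in Sections \ref{sec:time} and \ref{sec:smooth}.

\begin{definition}\label{def:gamma}
Given $x,y\in V^*$, set $\omega_0=x\ot x$ and $\omega_1=x\ot y-y\ot x$. For $a,b\in\{0,1\}$, let $\Gamma_{ab}$ be the form of degree $4$ defined by
\[
\Gamma_{ab}(u_1\ot u_2\ot u_3\ot u_4)=\omega_a(u_1,u_4)\,\omega_b(u_2,u_3).
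\]
\end{definition}

\begin{proposition}\label{prop:pl}
If $1\le m=m(X)<\infty$, then for every $k$
\[
\binom{\lfloor k/4\rfloor}{m-1}\le\frk\sigma^{(k)}(X)\le\rk\sigma^{(k)}(X)\le\binom{k+m-1}{m-1}.
\]
\end{proposition}
\begin{proof}
Write $\sigma(X)=\exp(v_1)\ot\cdots\ot\exp(v_m)$. Then $\sigma^{(k)}(X)$ is a combination, with positive coefficients, of the tensors $v_{i_1}\ot\cdots\ot v_{i_k}$ with $i_1\le\dots\le i_k$. As noted in \cite{GS}, this gives the upper bound.

Since $m$ is minimal, the $v_i$ are nonzero and consecutive ones are independent. For general $x,y\in V^*$ we therefore have $x(v_i)\neq0$ and $\omega_1(v_i,v_{i+1})\neq0$ for all $i$. Let $n=\lfloor k/4\rfloor$. For vectors $a,b\in\{0,1\}^n$ with exactly $m-1$ ones each, let $M(a,b)$ be the value on $\sigma^{(k)}(X)$ of
\[
\Gamma_{a_1b_1}\ot\cdots\ot\Gamma_{a_nb_n}\ot x^{\ot(k-4n)}.
\]
This family is split. A sequence $i_1\le\dots\le i_k$ contributes to $M(a,b)$ only if it is nonconstant on the $j$-th block of four positions whenever $a_j=1$ or $b_j=1$. It increases at most $m-1$ times, so $M(a,b)=0$ for $a\neq b$.

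If $a=b$, a contributing sequence must increase in the middle of each of the $m-1$ marked blocks. Exactly one sequence does so, and its contribution is nonzero by the choice of $x$ and $y$. Hence $M$ is diagonal and invertible.
\end{proof}

The vanishing of the off-diagonal entries is an instance of the linear relations in \cite[Theorem 1.1 and Proposition 4.2]{LP}.

\section{Paths of bounded variation}\label{sec:bv}

Now we turn to the case $m(X)=\infty$. We will use \eqref{eq:cut} with the forms $P_i$ depending alternately on the row and on the column of a matrix. To obtain a split family, the degree of each $P_i$ has to be fixed. For this reason we work with ratios of forms of equal degree. The first lemma shows that such ratios detect an infinitesimal motion of either endpoint of a path.

\begin{lemma}\label{lem:tangent}
Let $g$ be a signature with $g^{(1)}\neq0$ which is not of the form $\exp(u)\ot\exp(u')$ with $u,u'\in V$. Let $v,v'\in V$ be nonzero. Then there are forms $Q_1,Q_2,Q_3$ of the same positive degree, nonnegative on all signatures, with the following property. If $N=Q_1+Q_2+Q_3$ and $\theta=(Q_1,Q_2,Q_3)/N$, then $N(g)>0$ and
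\[
(\alpha,\beta)\mapsto\theta\big(\exp(\alpha v)\ot g\ot\exp(\beta v')\big)
\]
is an immersion at the origin of $\R^2$.
\end{lemma}
\begin{proof}
Choose $x\in V^*$ with $x(g)=1$. For a form $P$ of degree $j\ge1$, evaluate $P/x^j$ at $\exp(\alpha v)\ot g\ot\exp(\beta v')$. The differential of this function at the origin is
\[
(\alpha,\beta)\mapsto P(\xi)-j\,x(\xi)P(g),\qquad\text{where }\xi=\alpha v\ot g+\beta g\ot v'.
\]
Suppose that all these differentials vanish at some $(\alpha,\beta)\neq0$. With $c=x(\xi)$, this means that
\begin{equation}\label{eq:recursion}
\alpha v\ot g^{(j-1)}+\beta g^{(j-1)}\ot v'=c\,j\,g^{(j)}\qquad\text{for all }j\ge1.
\end{equation}

If $c\neq0$, then \eqref{eq:recursion} determines $g$ from $g^{(0)}=1$. Put $u=\alpha v/c$ and $u'=\beta v'/c$. Differentiating $\exp(\rho u)\ot\exp(\rho u')$ at $\rho=1$ shows that $\exp(u)\ot\exp(u')$ satisfies the same recursion. So it equals $g$, against the hypothesis.

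If $c=0$, the case $j=1$ gives $u:=\alpha v=-\beta v'\neq0$, and then $u$ commutes with every $g^{(j)}$. Hence $u^{\ot j}\ot g^{(j)}=g^{(j)}\ot u^{\ot j}$, so $g^{(j)}$ is a multiple of $u^{\ot j}$. Since $g^{(1)}\neq0$, it is also a multiple of $(g^{(1)})^{\ot j}$. The shuffle identity gives $x^{\ot j}(g)=1/j!$. Thus $g=\exp(g^{(1)})$, again against the hypothesis.

It follows that two of the functions $P/x^j$ have independent differentials. Multiplying numerators and denominators by powers of $x$, we write them as $P_1/x^e$ and $P_2/x^e$. Adding multiples of $x^e$, we arrange that $P_1(g)=P_2(g)=1$. Take $(Q_1,Q_2,Q_3)=(P_1^2,P_2^2,x^{2e})$. Near the origin $P_i/x^e=\sqrt{\theta_i/\theta_3}$ for $i=1,2$, which proves the claim.
\end{proof}

Next we pass from this infinitesimal statement to one on sets of positive measure. We cannot use intervals, because $\dot X$ need not be continuous anywhere.

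\begin{lemma}\label{lem:decode}
Let $X:[0,L]\to V$ be a reduced path of unit speed with $m(X)=\infty$, and let $n\ge2$. There exist sets $A_1,\dots,A_n\subset[0,L]$ of positive measure, each lying to the left of the next, such that the following holds for every $i<n$.

There is a triple $\mathbf Q_i$ of nonnegative forms of the same positive degree, whose sum $N_i$ is bounded away from $0$ on $A_i\times A_{i+1}$. Moreover, there is a Lipschitz map $\Lambda_i:\R^3\to\R^2$ such that $\Theta_i=\mathbf Q_i/N_i$ satisfies
\[
\Lambda_i(\Theta_i[s,t])=(s,t)\qquad\text{for all }(s,t)\in A_i\times A_{i+1}.
\]
\end{lemma}
\begin{proof}
Call an interior time a \emph{bend} of $X$ if $X$ is not affine on any neighborhood of it. Since $X$ is not piecewise linear, it has infinitely many bends. Pick bends $p_1<\dots<p_{2n}$. Then pick, one after the other, Lebesgue points $\tau_i\in(p_{2i-1},p_{2i})$ of $\dot X$ such that $v_i=\dot X(\tau_i)$ is a unit vector and $X(\tau_i)\neq X(\tau_{i-1})$ for $i\ge2$. This is possible because $X$ is not constant on any interval.

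The path $X|_{[\tau_i,\tau_{i+1}]}$ is reduced and has at least two bends. By Theorem \ref{thm:unique}, a reduced path with signature $\exp(u)\ot\exp(u')$ consists of at most two segments. Hence Lemma \ref{lem:tangent} applies to $\sigma_{\tau_i,\tau_{i+1}}$ and the vectors $v_i,v_{i+1}$. Let $\mathbf Q_i$ be the resulting triple.

Every level of $\sigma_{s,t}$ is Lipschitz in $(s,t)$. As a function of either variable it satisfies, almost everywhere,
\[
\partial_s\sigma_{s,t}=-\dot X(s)\ot\sigma_{s,t},\qquad\partial_t\sigma_{s,t}=\sigma_{s,t}\ot\dot X(t).
\]
By the chain rule, near $(\tau_i,\tau_{i+1})$ we have
\[
\partial_s\Theta_i[s,t]=B_i(s,t)\dot X(s),\qquad\partial_t\Theta_i[s,t]=B_i'(s,t)\dot X(t),
\]
where $B_i$ and $B_i'$ are continuous families of linear maps $V\to\R^3$. By Lemma \ref{lem:tangent}, the vectors $e_i=B_i(\tau_i,\tau_{i+1})v_i$ and $e_i'=B_i'(\tau_i,\tau_{i+1})v_{i+1}$ are linearly independent.

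Let $\eta>0$. Choose disjoint open intervals $I_i\ni\tau_i$ so small that, on $I_i\times I_{i+1}$, the function $N_i$ is bounded away from $0$ and $B_i,B_i'$ stay within $\eta$ of their values at $(\tau_i,\tau_{i+1})$. As $\tau_i$ is a Lebesgue point, the set of $s\in I_i$ where $\dot X(s)$ exists and $|\dot X(s)-v_i|<\eta$ has positive measure. For each such $s$ there is an integer $r\ge1$ such that
\begin{equation}\label{eq:chord}
|X(s')-X(s)-(s'-s)v_i|\le\eta|s'-s|
\end{equation}
whenever $|s'-s|\le1/r$. One value of $r$ works for a set of positive measure. Intersecting this set with a suitable interval of length $1/r$, we obtain $A_i\subset I_i$ of positive measure such that \eqref{eq:chord} holds for all $s,s'\in A_i$.

For $s,s'\in A_i$ and $t\in A_{i+1}$ we now have
\begin{align*}
\Theta_i[s',t]-\Theta_i[s,t]&=B_i(\tau_i,\tau_{i+1})\big(X(s')-X(s)\big)+O(\eta|s'-s|)\\
&=(s'-s)e_i+O(\eta|s'-s|),
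\end{align*}
with implied constants independent of $\eta$. Arguing likewise in the second variable, on $A_i\times A_{i+1}$ we get
\[
\Theta_i[s',t']-\Theta_i[s,t]=(s'-s)e_i+(t'-t)e_i'+O\big(\eta(|s'-s|+|t'-t|)\big).
\]
For small $\eta$, the map $(s,t)\mapsto\Theta_i[s,t]$ is therefore injective on $A_i\times A_{i+1}$, with Lipschitz inverse. Let $\Lambda_i$ be a Lipschitz extension of this inverse to $\R^3$.
\end{proof}

We are ready to build the almost diagonal matrices announced in the introduction.

\begin{proposition}\label{prop:super}
If $m(X)=\infty$, then for every integer $q\ge1$ there is $c>0$ such that $F_k(X)\ge c\,k^{q/3}$ for all large $k$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:unique} we may assume that $X:[0,L]\to V$ is reduced and has unit speed. Apply Lemma \ref{lem:decode} with $n=2q+1$. Let $\Delta=\{0<t_1<\dots<t_n<L\}$, and let $\rho$ be the density of the uniform probability measure on $A=A_1\times\dots\times A_n\subset\Delta$.

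Let $\lambda_i$ be the second component of $\Lambda_i$ if $i$ is odd, and the first component if $i$ is even. For $t\in A$ and $1\le j\le q$ we then have
\begin{equation}\label{eq:agree}
\lambda_{2j-1}\big(\Theta_{2j-1}[t_{2j-1},t_{2j}]\big)=t_{2j}=\lambda_{2j}\big(\Theta_{2j}[t_{2j},t_{2j+1}]\big).
\end{equation}
Let $J$ be a large integer and $K=J^3$. The constants below may depend on $X$ and $q$, but not on $J$.

\smallskip
\emph{Step 1: localizing to $A$.} By Lemma \ref{lem:dense}, we can approximate $\mathbf 1_{A_i}\dot X_j/|A_i|$ in $L^1[0,L]$ by a function $s\mapsto P_{ij}[0,s]$, with $P_{ij}$ a polynomial. Since $|\dot X|=1$, the function
\[
w_i(s)=\sum_{j=1}^dP_{ij}[0,s]\,\dot X_j(s)
\]
then approximates $\mathbf 1_{A_i}/|A_i|$ in $L^1$. We fix the $P_{ij}$, independently of $J$, so that $w(t)=\prod_iw_i(t_i)$ satisfies
\[
\int_\Delta|w-\rho|\le\frac18.
\]
By Chen's identity and the shuffle identity, on $\Delta$ the function $w$ is a sum of a fixed number of terms
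\begin{equation}\label{eq:term}
\prod_{i=0}^nP_i[t_i,t_{i+1}]\prod_{i=1}^nx_i(\dot X(t_i)),
\end{equation}
where the $P_i$ are forms and $x_i\in V^*$.

\smallskip
\emph{Step 2: clearing denominators.} Rescale each $\mathbf Q_i$ so that $N_i[s,t]\le1$ for all $s\le t$, and put
\[
z(t)=\prod_{i=1}^{n-1}N_i[t_i,t_{i+1}]\in[0,1].
\]
There is $z_0>0$ with $z\ge z_0$ on $A$. Set $H=\lceil2K/z_0\rceil$ and
\[
\psi(z)=\sum_{l=K}^H\binom Hlz^l(1-z)^{H-l}.
\]
The polynomial $\psi$ is a linear combination of $z^K,\dots,z^H$. For $z\in[0,1]$ it is the probability that a binomial variable with parameters $H$ and $z$ is at least $K$. So $0\le\psi\le1$ on $[0,1]$, and Chebyshev's inequality gives $\psi\ge1-2/K$ on $[z_0,1]$. Therefore
\begin{equation}\label{eq:weight}
\int_\Delta|w(t)\psi(z(t))-\rho(t)|\,dt\le\frac18+\frac2K.
\end{equation}

\smallskip
\emph{Step 3: the matrix.} For $i<n$ and $r\in\Z$, define a homogeneous polynomial of degree $K$ in three variables by
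\[
f_{i,r}(\theta)=\sum_{\substack{\nu\in\N^3,\ \nu_1+\nu_2+\nu_3=K\\ \lfloor J\lambda_i(\nu/K)\rfloor=r}}\frac{K!}{\nu_1!\,\nu_2!\,\nu_3!}\,\theta_1^{\nu_1}\theta_2^{\nu_2}\theta_3^{\nu_3}.
\]
If $\theta$ is a probability vector and $Z$ is multinomial with parameters $K$ and $\theta$, then $f_{i,r}(\theta)$ is the probability that $\lfloor J\lambda_i(Z/K)\rfloor=r$. Thus, when $z(t)>0$,
\[
p_t(a,b)=\prod_{j=1}^qf_{2j-1,a_j}\big(\Theta_{2j-1}[t_{2j-1},t_{2j}]\big)\,f_{2j,b_j}\big(\Theta_{2j}[t_{2j},t_{2j+1}]\big)
\]
is a probability distribution on the pairs $(a,b)\in\Z^q\times\Z^q$. Define
\[
M(a,b)=\int_\Delta w(t)\,\psi(z(t))\,p_t(a,b)\,dt,
\]
where the integrand is taken to be $0$ if $z(t)=0$. Only finitely many entries of $M$ are nonzero.

\smallskip
\emph{Step 4: upper bound on $\rk M$.} Expand $w$ into the terms \eqref{eq:term} and $\psi$ into the monomials $z^l$ with $K\le l\le H$. Fix one term and one $l$. The corresponding integral is the right-hand side of \eqref{eq:cut}, with $P_i$ replaced for $1\le i<n$ by the form
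\[
P_i\,N_i^{l-K}f_{i,r}(\mathbf Q_i),\qquad\text{where }r=a_j\text{ if }i=2j-1\text{ and }r=b_j\text{ if }i=2j.
\]
This form vanishes wherever $N_i$ does, which agrees with our convention on the integrand. Its degree does not depend on $r$. So we have a split family of degree $k_0+le$, where $e=\sum_i\deg N_i$ and $k_0$ depends only on the chosen term. By Remark \ref{rmk:split}, summing over $l$ and over the terms gives
\begin{equation}\label{eq:upper}
\rk M\le C\,F_{CJ^3}(X)
\end{equation}
for some integer constant $C$.

\smallskip
\emph{Step 5: lower bound on $\rk M$.} Put $\pi(t)=(\lfloor Jt_2\rfloor,\lfloor Jt_4\rfloor,\dots,\lfloor Jt_{2q}\rfloor)$. Let $D$ be the diagonal matrix with entries $D(a,a)=\int_{\pi(t)=a}\rho(t)\,dt$. Its trace is $1$ and its entries are $O(J^{-q})$. By \eqref{eq:weight},
\begin{equation}\label{eq:MD}
\|M-D\|_1\le\frac18+\frac2K+2\int_A\rho(t)\big(1-p_t(\pi(t),\pi(t))\big)\,dt.
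\end{equation}

A multinomial vector satisfies $\E|Z/K-\theta|^2\le1/K=J^{-3}$. Since $\lambda_i$ is Lipschitz, the probability that $|\lambda_i(Z/K)-\lambda_i(\theta)|>J^{-5/4}$ is $O(J^{-1/2})$, uniformly in $\theta$. Suppose that $t\in A$ and that every $t_{2j}$ is at distance more than $J^{-5/4}$ from $J^{-1}\Z$. Then \eqref{eq:agree} gives $p_t(\pi(t),\pi(t))=1-O(J^{-1/2})$. The remaining points of $A$ have measure $O(J^{-1/4})$. So the integral in \eqref{eq:MD} tends to $0$, and $\|M-D\|_1\le1/2$ for large $J$.

Lemma \ref{lem:matrix}(1) now gives $\rk M\ge c\,J^q$ with $c>0$. We conclude by taking $J=\lfloor(k/C)^{1/3}\rfloor$ in \eqref{eq:upper}, since $F_k(X)$ is nondecreasing in $k$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a path of bounded variation in $\R^d$.
\begin{enumerate}
\item If $m=m(X)$ is finite, then $R_k(X)$ lies between two positive multiples of $k^m$ for all $k\ge1$.
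\item If $m(X)=\infty$, then $R_k(X)/k^p\to\infty$ for every $p$.
\end{enumerate}
In particular, $\lim_{k\to\infty}\log R_k(X)/\log k=m(X)$. The same holds if $R_k$ is defined using complex rank, border rank or $\frk$.
\end{theorem}
\begin{proof}
If $m=0$, then $\sigma(X)=1$ and $R_k(X)=1$. If $1\le m<\infty$, sum the bounds of Proposition \ref{prop:pl}. Part (2) follows from Proposition \ref{prop:super}.
\end{proof}

We obtain the following extension of Theorem \ref{thm:rankone} to any number of segments.

\begin{corollary}
Let $X$ be a path and let $m\ge1$. These conditions are equivalent:
\begin{enumerate}
\item $X$ is tree-like equivalent to a piecewise linear path with at most $m$ segments;
\item $\rk\sigma^{(k)}(X)\le\binom{k+m-1}{m-1}$ for all $k$;
\item $\rk\sigma^{(k)}(X)=o(k^m)$ as $k\to\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
Proposition \ref{prop:pl} shows that (1) implies (2), and (2) clearly implies (3). If (3) holds, then $R_k(X)=o(k^{m+1})$, so $m(X)\le m$ by Theorem \ref{thm:main}.
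\end{proof}

The next example shows that Theorem \ref{thm:main}(2) is optimal.

\begin{example}\label{ex:slow}
Let $\chi:\N\to\R$ tend to infinity, however slowly. We construct a planar path $X$ with $m(X)=\infty$ and $R_k(X)\le k^{\chi(k)}$ for infinitely many $k$.

Let $u,v$ be a basis of $\R^2$. Set $g_1=\exp(v)$ and $g_{j+1}=\exp(u)\ot g_j\ot\exp(-u)\ot g_j^{-1}$. Then $g_j$ is the signature of a piecewise linear path $Y_j$. The lowest term of $g_j-1$ is the nonzero bracket $[u,[u,\dots[u,v]\dots]]$ of degree $j$. Since the levels $1,\dots,j-1$ of $g_j$ vanish, Proposition \ref{prop:pl} forces $m(Y_j)\to\infty$.

Let $X_1$ be a nonconstant segment and $k_0=1$. Given a piecewise linear path $X_i$ with $m(X_i)\ge i$, use Theorem \ref{thm:main}(1) to choose $k_i>k_{i-1}$ with
\[
k_i^{\,i-1}\le R_{k_i}(X_i)\le k_i^{\chi(k_i)}.
\]
Pick $j>k_i$ with $m(Y_j)\ge m(X_i)+i+1$. Let $X_{i+1}$ be $X_i$ followed by a copy of $Y_j$ rescaled to length $2^{-i}$. Then $m(X_{i+1})\ge m(Y_j)-m(X_i)\ge i+1$. The infinite concatenation $X$ has finite length, and its signature agrees with that of $X_i$ up to level $k_i$. So $R_{k_i}(X)$ satisfies both displayed bounds, and the lower one gives $m(X)=\infty$.
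\end{example}

\section{Time-augmented paths}\label{sec:time}

We call $X$ \emph{time-augmented} if $x(X(t))$ is strictly increasing for some $x\in V^*$. For these paths we can bound the rank at each single level, thanks to a positivity property of the form $\Gamma_{11}$ from Definition \ref{def:gamma}.

Fix $x,y\in V^*$ and write $y(t)=y(X(t))$. Throughout this section we work on an interval of times where $x(X(t))-t$ is constant. For $u<v$ in this interval, we normalize
\[
(\alpha,\beta,\gamma)=\frac{4!}{(v-u)^4}\big(\Gamma_{10}[u,v],\ \Gamma_{01}[u,v],\ \Gamma_{11}[u,v]\big).
\]
We measure the deviation of $y$ from its chord by
\[
\phi(r)=\frac{y(u+r(v-u))-(1-r)y(u)-ry(v)}{v-u},\qquad0\le r\le1.
\]

\begin{lemma}\label{lem:core}
We have
\[
\gamma\ge12\int_0^1\phi^2\qquad\text{and}\qquad\gamma\ge\frac{(3\alpha+\beta)^2}{48}+\frac{5\beta^2}4.
\]
\end{lemma}
\begin{proof}
The forms $\Gamma_{ab}$ do not change if we add a multiple of $x$ to $y$. After rescaling, we may therefore compute with the planar path $(r,\phi(r))$, where $\phi(0)=\phi(1)=0$. Written as words in the letters $x$ and $y$, the three forms are
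\[
\Gamma_{10}=xxxy-yxxx,\qquad\Gamma_{01}=xxyx-xyxx,\qquad\Gamma_{11}=xxyy-xyxy-yxyx+yyxx.
\]
Set $e(r)=6r(1-r)-1$, so that $\int e=0$ and $\int e^2=1/5$. Put $\mu_0=\int\phi$ and $\mu_1=\int e\phi$. Integration by parts gives
\begin{align*}
\alpha&=4\int_0^1\big(r^3-(1-r)^3\big)\,d\phi(r)=-8\mu_0+4\mu_1,\\
\beta&=12\int_0^1r(1-r)(2r-1)\,d\phi(r)=-12\mu_1.
\end{align*}
Similarly, $\gamma=12\int_{r<r'}G(r,r')\,d\phi(r)\,d\phi(r')$, where
\[
G(r,r')=r^2+(1-r')^2-2(r'-r)(1-r'+r).
\]
We have $(\partial_1G-\partial_2G)(r,r)=6$ and $\partial_1\partial_2G=-4$. Integrating by parts in both variables,
\begin{align*}
\frac\gamma{12}&=\frac12\int_0^1(\partial_1G-\partial_2G)(r,r)\,\phi(r)^2\,dr+\int_{r<r'}\partial_1\partial_2G\cdot\phi(r)\phi(r')\,dr\,dr'\\
&=3\int_0^1\phi^2-2\mu_0^2.
\end{align*}
The first inequality follows from $\mu_0^2\le\int\phi^2$. Bessel's inequality $\int\phi^2\ge\mu_0^2+5\mu_1^2$ gives $\gamma\ge12\mu_0^2+180\mu_1^2$. Substituting $\mu_0=-(3\alpha+\beta)/24$ and $\mu_1=-\beta/12$ yields the second.
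\end{proof}

We now pad the forms $\Gamma_{ab}$ with copies of $x$, so that the diagonal values dominate the others. For $h\ge3$, set $\ell=2h+4$ and
\[
W_{ab}=3^{(b-a)/2}\;x^{\ot h}\ot\Gamma_{ab}\ot x^{\ot h}.
\]
This is a split family of degree $\ell$, and $W_{00}[s,t]=(t-s)^\ell/\ell!$.

\begin{lemma}\label{lem:padded}
Let $\kappa=19/20$. There is an absolute constant $h$ such that the following hold for all $s<t$.
\begin{enumerate}
\item $W_{11}[s,t]\ge0$, and the inequality is strict unless $y$ is affine on $[s,t]$.
\item $|W_{01}[s,t]|$ and $|W_{10}[s,t]|$ are at most $\kappa\sqrt{W_{00}[s,t]\,W_{11}[s,t]}$.
\item If $y$ is $C^2$ with $y''\ge\delta>0$ on $[s,t]$, then $W_{11}[s,t]\ge c\,\delta^2(t-s)^{\ell+2}$, where $c>0$ is absolute.
\end{enumerate}
\end{lemma}
\begin{proof}
By rescaling we may assume $[s,t]=[0,1]$. For $j\in\{-1,0,1\}$, consider the probability density
\[
\rho_j(u,v)=\ell!\,\frac{u^{h+j-1}}{(h+j-1)!}\,\frac{(v-u)^4}{4!}\,\frac{(1-v)^{h-j-1}}{(h-j-1)!}
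\]
on $\{0<u<v<1\}$. Let $\E$ denote expectation under $\rho_0$, and regard $\alpha,\beta,\gamma$ as functions of $(u,v)$. By \eqref{eq:cut},
\[
\ell!\,W_{10}[0,1]=\frac{\E\alpha}{\sqrt3},\qquad\ell!\,W_{01}[0,1]=\sqrt3\,\E\beta,\qquad\ell!\,W_{11}[0,1]=\E\gamma.
\]
Parts (1) and (3) follow from the first inequality of Lemma \ref{lem:core}. For (3), use that $y''\ge\delta$ implies $|\phi(r)|\ge\delta(v-u)r(1-r)/2$.

For (2), we start from the telescoping identity
\[
x^{\ot h}\ot\Gamma_{10}\ot x^{\ot h}=\sum_{j=-1}^1x^{\ot(h+j)}\ot\Gamma_{01}\ot x^{\ot(h-j)}.
\]
By \eqref{eq:cut} it gives
\[
\E\alpha-3\E\beta=\sum_{j=\pm1}\E\big[(\rho_j/\rho_0-1)\beta\big].
\]
We have $\rho_1/\rho_0=\frac{(h-1)u}{h(1-v)}$, and a Dirichlet integral shows that
\[
\E(\rho_1/\rho_0-1)^2=\frac{(h-1)(h+1)}{h(h-2)}-1.
\]
This tends to $0$ as $h\to\infty$, and the case $j=-1$ is symmetric. Since $\beta^2\le\gamma$, the Cauchy--Schwarz inequality gives
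\[
|\E\alpha-3\E\beta|\le\varepsilon_h\sqrt{\E\gamma},
\]
where $\varepsilon_h$ depends only on $h$ and tends to $0$.

Consider the norm on $\R^2$ given by $\|(p,p')\|^2=(3p+p')^2/48+5p'^2/4$. By Lemma \ref{lem:core} and convexity, $\|(\E\alpha,\E\beta)\|^2\le\E\gamma$. Since $\|(3,1)\|^2=10/3$ and $\|(1,0)\|<1$, the triangle inequality yields $\sqrt{10/3}\,|\E\beta|\le(1+\varepsilon_h)\sqrt{\E\gamma}$. Hence both $\sqrt3\,|\E\beta|$ and $|\E\alpha|/\sqrt3$ are at most
\[
\big(\sqrt{9/10}+2\varepsilon_h\big)\sqrt{\E\gamma}.
\]
As $\sqrt{9/10}<\kappa$, any large $h$ works.
\end{proof}

We fix such an $h$ from now on. The next step is to combine $n$ of these blocks.

\begin{lemma}\label{lem:product}
Let $\mu$ be a finite positive measure on $\{t_0<\dots<t_n\}$. For $a,b\in\{0,1\}^n$, let
\[
M(a,b)=\int\prod_{i=1}^nW_{a_ib_i}[t_{i-1},t_i]\,d\mu(t).
\]
Suppose that every $M(a,a)$ is positive, and put $\widehat M(a,b)=M(a,b)/\sqrt{M(a,a)M(b,b)}$. Then
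\[
\|\widehat M\|_2^2\le2^n(1+\kappa^2)^n\qquad\text{and}\qquad\rk M\ge\Big(\frac2{1+\kappa^2}\Big)^n.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:padded}, each factor satisfies $|W_{a_ib_i}|\le\kappa^{|a_i-b_i|}\sqrt{W_{a_ia_i}W_{b_ib_i}}$. The Cauchy--Schwarz inequality gives $|\widehat M(a,b)|\le\prod_i\kappa^{|a_i-b_i|}$. Summing the squares proves the first bound. Since $\tr\widehat M=2^n$, the second follows from Lemma \ref{lem:matrix}(2).
\end{proof}

\begin{theorem}\label{thm:time}
There is an absolute constant $c>1$ such that every time-augmented path $X$ satisfies
\[
\rk\sigma^{(k)}(X)\ge\frk\sigma^{(k)}(X)\ge\tfrac12\,c^{\min\{k,\,m(X)\}}\qquad\text{for all }k\ge1.
\]
\end{theorem}
\begin{proof}
After scaling $x$, translating and reparametrizing, we may assume that $x(X(t))=t$ on $[0,1]$. Let
\[
n=\min\Big\{\Big\lfloor\frac{k-1}{\ell+1}\Big\rfloor,\ m(X)-1\Big\},\qquad r=k-1-n(\ell+1).
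\]
The path $X$ has at least $n$ bends $p_1<\dots<p_n$. For each $i$, the functionals $y$ such that $y(X(t))$ is affine near $p_i$ form a proper subspace of $V^*$. Choose $y$ outside these subspaces, and evaluate on $\sigma^{(k)}(X)$ the split family
\[
x\ot W_{a_1b_1}\ot x\ot\cdots\ot W_{a_nb_n}\ot x\ot x^{\ot r}.
\]
By \eqref{eq:cut}, the result is the matrix of Lemma \ref{lem:product} with $d\mu=(1-t_n)^r\,dt/r!$. The integrand of each diagonal entry is nonnegative, and by Lemma \ref{lem:padded}(1) it is positive when $t_0<p_1<t_1<\dots<p_n<t_n$. Hence $\frk\sigma^{(k)}(X)\ge(2/(1+\kappa^2))^n$. Since $n\ge\min\{k,m(X)\}/(\ell+1)-1$, we can take $c=(2/(1+\kappa^2))^{1/(\ell+1)}$.
\end{proof}

\begin{remark}
Our formulas for $\alpha,\beta,\gamma$ in terms of $\mu_0$, $\mu_1$ and $\int\phi^2$ show that $W_{ab}[s,t]$ is continuous under uniform convergence of $y$. Thus the same proof applies to any levelwise limit of signatures of paths $(t,Y_j(t))$ with $Y_j\to Y$ uniformly. If $Y$ is not piecewise affine, then level $k$ of the limit has rank at least $c^k/2$. This covers, for instance, Stratonovich signatures of time-augmented continuous semimartingales.
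\end{remark}

\section{Piecewise smooth paths}\label{sec:smooth}

Finally, we replace the increasing coordinate by a regularity assumption. We say that $X$ is \emph{piecewise smooth} if it is a concatenation of finitely many injective $C^2$ arcs whose derivatives do not vanish, except possibly at the endpoints. Immersed $C^2$ curves are piecewise smooth. So are nonconstant polynomial paths and their concatenations, as we see by cutting at the critical points of a nonconstant coordinate. First we check that reduction preserves this class.

\begin{lemma}\label{lem:erase}
A piecewise smooth path with $\sigma(X)\neq1$ has the same signature as a reduced piecewise smooth path.
\end{lemma}
\begin{proof}
The map $t\mapsto\sigma_{0,t}$ is continuous, and it is injective on each arc. Let $u$ be the last time such that $\sigma_{0,u}=\sigma_{0,s}$ for some time $s$ of the first arc. Delete $X|_{[s,u]}$. This piece has trivial signature, so the running signature does not change on the rest of the path. After time $u$, it never returns to a value taken on $[0,s]$. Now repeat the procedure with $X|_{[u,L]}$, which has fewer arcs. After finitely many steps we are left with a reduced concatenation of subarcs.
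\end{proof}

\begin{theorem}\label{thm:smooth}
Let $X$ be piecewise smooth with $m(X)=\infty$. Then there is $c_X>1$ such that $R_k(X)\ge F_k(X)\ge c_X^k$ for all large $k$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:erase} we may assume that $X:[0,L]\to V$ is reduced. Some arc is not a segment, so $\dot X$ and $\ddot X$ are independent at one of its interior points. After a piecewise $C^2$ reparametrization, we can therefore find $x,y\in V^*$ and a compact interval $I$ on which $x(\dot X)=1$ and $y(\ddot X)\ge\delta>0$. The results of Section \ref{sec:time} apply on $I$. On the whole of $[0,L]$, the derivative $\dot X$ is bounded and has bounded variation. Below, $c$ and $C$ denote positive constants independent of the integers $n,N\ge1$.

Let $I'$ be the middle third of $I$. By Lemma \ref{lem:dense} there are polynomials $U_0,U_1$ such that $|U_0[0,t]|$ and $|U_1[t,L]|$ are at most $1$ everywhere, at most $1/8$ outside $I$, and at least $1/2$ on $I'$. For $a,b\in\{0,1\}^n$, let $M(a,b)$ be the value on $\sigma(X)$ of
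\[
U_0^{2N}\ot x\ot W_{a_1b_1}\ot x\ot\cdots\ot W_{a_nb_n}\ot x\ot U_1^{2N}.
\]
By \eqref{eq:cut},
\[
M(a,b)=\int_{0<t_0<\dots<t_n<L}U_0[0,t_0]^{2N}\,U_1[t_n,L]^{2N}\prod_{i=1}^nW_{a_ib_i}[t_{i-1},t_i]\prod_{i=0}^nx(\dot X(t_i))\,dt.
\]
Write $M=M'+M''$, where $M'$ is the integral over the region $t_0,t_n\in I$. The matrix $M'$ has the form considered in Lemma \ref{lem:product}. We show that $M''$ is negligible in comparison. Put $|a|=\sum_ia_i$.

Divide $I'$ into $2n+1$ equal parts, and restrict each $t_i$ to the $(2i+1)$-th part. Lemma \ref{lem:padded}(1) and (3) give
\begin{equation}\label{eq:diag}
M'(a,a)\ge2^{-4N}c^n\,n^{-(\ell+1)n-2|a|}.
\end{equation}

To bound $M''$, let $\nu_i$ be the variation of $\dot X$ on $(t_{i-1},t_i)$. For almost all $r,r'$ in this interval, $|\omega_1(\dot X(r),\dot X(r'))|\le C\nu_i$. Hence
\[
|W_{a_ib_i}[t_{i-1},t_i]|\le C(t_i-t_{i-1})^\ell\,\nu_i^{a_i+b_i}\le C(t_i-t_{i-1})^\ell\,n^{-a_i-b_i}(1+n\nu_i)^2.
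\]
The inequality of arithmetic and geometric means gives
\[
\prod_{i=1}^n(t_i-t_{i-1})\le(L/n)^n\qquad\text{and}\qquad\prod_{i=1}^n(1+n\nu_i)\le\Big(1+\sum_i\nu_i\Big)^n\le C^n.
\]
The domain of integration has volume at most $L^{n+1}/(n+1)!\le C^nn^{-n}$. On the region defining $M''$, one of $t_0,t_n$ lies outside $I$. Therefore
\begin{equation}\label{eq:error}
|M''(a,b)|\le2^{-6N}C^n\,n^{-(\ell+1)n-|a|-|b|}.
\end{equation}

Take $N=C_1n$ with $C_1$ a large integer constant. Then \eqref{eq:diag} and \eqref{eq:error} give
\[
|M''(a,b)|\le4^{-n}\sqrt{M'(a,a)M'(b,b)}.
\]
Let $G(a,b)=M(a,b)/\sqrt{M'(a,a)M'(b,b)}$. Each entry of $G$ is within $4^{-n}$ of the corresponding entry of $\widehat{M'}$. By Lemma \ref{lem:product}, we get $\tr G\ge2^{n-1}$ and $\|G\|_2^2\le4\cdot2^n(1+\kappa^2)^n$. Lemma \ref{lem:matrix}(2) yields
\[
\rk M=\rk G\ge\frac1{16}\Big(\frac2{1+\kappa^2}\Big)^n.
\]

On the other hand, decompose $U_0^{2N}$ and $U_1^{2N}$ into forms. This writes $M$ as a sum of at most $Cn^2$ matrices, each coming from a split family of degree at most $Cn$. By Remark \ref{rmk:split}, $\rk M\le Cn^2F_{Cn}(X)$ for some integer $C$. Taking $n=\lfloor k/C\rfloor$ completes the proof.
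\end{proof}

Since every tensor in $V^{\ot k}$ has rank at most $d^k$, the exponential growth in Theorems \ref{thm:time} and \ref{thm:smooth} is optimal up to the value of the base.

\begin{remark}
Other notions of rank are suggested in \cite[Remark 3.2]{GS}. The tensor train rank behaves very differently from those considered here. Let $X$ be a polynomial path of degree $e$ on $[0,1]$, and let $P$ be a form of degree $j\ge1$. Then $P[0,t]$ is a polynomial in $t$ of degree at most $ej$, and $(P\ot P')[0,1]=\int_0^1P'[t,1]\,dP[0,t]$. So the flattening of $\sigma^{(k)}(X)$ along $\{1,\dots,j\}$ has rank at most $ej$. For the parabola $(t,t^2)$, the tensor train ranks thus grow at most linearly, while the rank grows exponentially. This is why our flattenings interlace the two sets of positions.
\end{remark}

We close with two questions that our methods leave open. Does Theorem \ref{thm:main} hold for every sequence of tensors with constant term $1$ that satisfies the shuffle identity, and in particular for complex paths and general rough paths? And does $m(X)=\infty$ always force exponential growth along some subsequence of levels?

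\begin{thebibliography}{AGRSS23}

\bibitem[Alo09]{Alon}
N.~Alon. Perturbed identity matrices have high rank: proof and applications. \emph{Combin. Probab. Comput.}, 18:3--15, 2009.

\bibitem[AFS19]{AFS}
C.~Am\'endola, P.~Friz, and B.~Sturmfels. Varieties of signature tensors. \emph{Forum Math. Sigma}, 7:e10, 2019.

\bibitem[AGRSS23]{AGRSS}
C.~Am\'endola, F.~Galuppi, \'A.~R\'ios Ortiz, P.~Santarsiero, and T.~Seynnaeve. Decomposing tensor spaces via path signatures. arXiv:2308.11571, 2023.

\bibitem[ALS26]{ALS}
C.~Am\'endola, F.~Lotter, and L.~Schmitz. Signature varieties of splines. arXiv:2602.13011, 2026.

\bibitem[BGLY16]{BGLY}
H.~Boedihardjo, X.~Geng, T.~Lyons, and D.~Yang. The signature of a rough path: uniqueness. \emph{Adv. Math.}, 293:720--737, 2016.

\bibitem[CL19]{CL}
J.~Chang and T.~Lyons. Insertion algorithm for inverting the signature of a path. arXiv:1907.08423, 2019.

\bibitem[Che54]{Chen}
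K.-T. Chen. Iterated integrals and exponential homomorphisms. \emph{Proc. London Math. Soc. (3)}, 4:502--512, 1954.

\bibitem[GS24]{GS}
F.~Galuppi and P.~Santarsiero. Rank and symmetries of signature tensors. arXiv:2407.20405, 2024.

\bibitem[HL10]{HL}
B.~Hambly and T.~Lyons. Uniqueness for the signature of a path of bounded variation and the reduced path group. \emph{Ann. of Math. (2)}, 171(1):109--167, 2010.

\bibitem[Lan12]{Lan}
J.~M. Landsberg. \emph{Tensors: geometry and applications}. Graduate Studies in Mathematics 128. American Mathematical Society, 2012.

\bibitem[LP26]{LP}
F.~Lotter and R.~Prei\ss. Piecewise symmetric tensors. arXiv:2607.04712, 2026.

\bibitem[LX18]{LX}
T.~Lyons and W.~Xu. Inverting the signature of a path. \emph{J. Eur. Math. Soc.}, 20(7):1655--1687, 2018.

\bibitem[Med26]{Med}
F.~Medwed. Recovering the length of a path from its signature. arXiv:2611.08030, 2026.

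\end{thebibliography}

\end{document}
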